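# Private Distributed Matrix Multiplication with $(1+o(1))KL+2T$ Workers, and Why This Requires Fast Matrix Multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to first order and for every privacy parameter $T$, the number of workers needed for private distributed matrix multiplication (PDMM/SDMM) with tasks of the size given by the outer product partitioning into $K$ and $L$ blocks. It is $(1+o(1))KL+2T$ as $\min(K,L)\to\infty$. For large $T$, the best known count was $2KL+2T-1$. Our scheme is linear, doubles the download rate in that regime, and beats the lower bound for degree tables in another. No scheme, linear or not, does better to first order. The construction uses fast rectangular matrix multiplication, and we prove that this is unavoidable. For $T\ge 2KL$, every block scheme with MDS masks that comes close to $KL+2T$ workers can be converted into a fast matrix multiplication algorithm.

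## I. Introduction

A main node wants $N$ workers to compute $\mathbf{AB}$ for it, while any $T$ of them together learn nothing about $\mathbf A$ or $\mathbf B$ [1]. In the outer product partitioning (OPP), each worker multiplies a matrix with $1/K$ of the rows of $\mathbf A$ by a matrix with $1/L$ of the columns of $\mathbf B$. This fixes the upload, computation and download per worker, so the quantity to minimize is $N$.

The best known schemes are GASP [2], [3], PoleGap [4], the CAT and DOG codes of Hofmeister, Bitar and Wachter-Zeh [5], and SHIFT and COVER [6]. The authors of [5] leave converse results and asymptotics open. Since then, Byrne, D'Oliveira and Tait [6] have shown that integer degree tables need $N\ge KL+(KLT^2)^{1/3}$, and [7] has settled $T=1$ for linear schemes.

When a constant fraction of the workers collude, even the leading term has been unknown. For $T\ge KL$, no scheme we know of improves on the $2KL+2T-1$ workers of GASP$_{\rm big}$. The lower bound of [8] is only $KL+\max(K,L)+2T-1$.

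*Contributions:*

1. We construct a linear scheme with OPP-sized tasks and $KL+2T+O(KL/\min(K,L)^{\delta})$ workers, for an absolute $\delta>0$ and every $T$. With an extra logarithmic factor in the error term, it works over every finite field (Theorem 1).
2. We match it with the bound $N\ge KL+2T$, which also holds for nonlinear schemes (Theorem 2).
3. We prove that, for large $T$, block schemes with MDS masks can approach this bound only through fast matrix multiplication (Theorem 3). Reaching $K^2+2T+K^{2-\beta}$ workers for $K=L$ forces the dual exponent of matrix multiplication to be at least $\beta/2$.

These results are asymptotic. They do not improve on CAT or DOG for small parameters.

*Related Work:* Jia and Jafar [9] showed that the download capacity is $1-2T/N$ for long inner dimension, when the size of the tasks is unrestricted. Theorem 2 is a finite form of their converse. Their cross subspace alignment (CSA) codes [9], [10] approach this rate by enlarging the tasks, and [11] studies the resulting tradeoff.

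A bilinear algorithm with $\rho$ products gives a scheme with $2\rho+2T-1$ workers [12], and such algorithms have been combined with grouping [13]. For the OPP they seem useless, since an outer product needs all of its $KL$ multiplications. Our starting point is the result of Brockett and Dobkin [14], strengthened in a different direction by Coppersmith [15], that a small inner dimension costs almost no extra multiplications. We spend this saving on the larger tasks of CSA.

*Notation:* We write $[n]=\{1,\dots,n\}$ and $\mathbb F_p$ for the field with $p$ elements, where $p$ is a prime power. Throughout, $T\ge1$, $\mathbf A\in\mathbb F_p^{r_A\times c_A}$ and $\mathbf B\in\mathbb F_p^{c_A\times c_B}$.

## II. Motivating Example: $\frac74KL+2T$ Workers

Let $q$ be odd, $K=2q^2$ and $L=3q^2$, and let the field be large. In addition to the OPP, cut the inner dimension into two slices. Each block of $\mathbf{AB}$ is then a sum of two half-size products, of which there are $2KL$ in total.

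*Fewer Products:* For a word $z\in\{0,\dots,q\}^4$, define a function on such words by
$$\varphi_z(y)=\begin{cases}1&\text{if $y$ agrees with $z$ wherever $z$ is nonzero,}\\0&\text{otherwise.}\end{cases}\tag{1}$$
These functions form a basis of all functions on $\{0,\dots,q\}^4$.

Divide the $K\times L$ output blocks into six $q^2\times q^2$ tiles. Give each tile $\sigma$ its own two-element set $V_\sigma\subset[4]$. Index its rows by the words $u$ with support $V_\sigma$, and its columns by the words $v$ with the complementary support.

For any matrices $\mathbf X^\sigma_u$ and $\mathbf Y^\sigma_v$, expand the product of $\sum\mathbf X^\sigma_u\varphi_u$ and $\sum\mathbf Y^\sigma_v\varphi_v$ in the basis. A term that mixes two tiles either vanishes or has a zero in its index. So if $z$ has no zeros, its coefficient is $\sum_\sigma\mathbf X^\sigma_u\mathbf Y^\sigma_v$, where $u+v=z$. The $(q+1)^4$ pointwise products thus give $q^4$ sums of six products each.

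Write the block of tile $\sigma$ at position $z$ as $\mathbf P^\sigma_1+\mathbf P^\sigma_2$, with one term per slice. Use the above seven times, to obtain $\sum_\sigma\mathbf P_2^\sigma$ and, for each $\tau$, the sum $\mathbf P_1^\tau-\sum_{\sigma\ne\tau}\mathbf P^\sigma_2$. Adding the first to the others gives all blocks. Hence $\rho=7(q+1)^4$ half-size products $\mathbf X_j\mathbf Y_j$ determine $\mathbf{AB}$.

*Encoding:* One task has room for two half-size products. Split $[\rho]$ into equal groups $J_1,J_2$ and choose distinct field elements $f_1,\dots,f_\rho$. Let $\pi_g(x)=\prod_{j\in J_g}(x-f_j)$, and let $\lambda_j$, $j\in J_g$, be the Lagrange polynomials for the points of group $g$. With independent uniform masks $\mathbf R_{g,t}$ and $\mathbf S_{g,t}$, put
$$\begin{aligned}
\mathbf F_g(x)&=\sum_{j\in J_g}\frac{\mathbf X_j}{x-f_j}+\sum_{t=0}^{T-1}\mathbf R_{g,t}x^t,\\
\mathbf G_g(x)&=\sum_{j\in J_g}\mathbf Y_j\lambda_j(x)+\pi_g(x)\sum_{t=0}^{T-1}\mathbf S_{g,t}x^t.
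\end{aligned}\tag{2}$$
Worker $k$ receives $(\mathbf F_1\ \mathbf F_2)$ and $\binom{\mathbf G_1}{\mathbf G_2}$ evaluated at a point $x_k$. These matrices have exactly the OPP size.

*Decoding:* The responses are values of $\mathbf F_1\mathbf G_1+\mathbf F_2\mathbf G_2$. Its residues are the $\mathbf X_j\mathbf Y_j$, and its polynomial part has degree at most $\rho/2+2T-2$. Therefore
$$N=\tfrac{21}{2}(q+1)^4+2T-1=\left(\tfrac74+o(1)\right)KL+2T$$
workers suffice. For $q=31$, this is $72{,}204$ fewer than $2KL+2T-1$.

*Privacy:* At any $T$ points, the masks enter through an invertible Vandermonde matrix, so the tasks are uniform.

*Challenges:* To replace $\frac74$ by $1+o(1)$, we need many slices while keeping $\rho$ close to $KL$. We also want to know whether a simpler idea could give the same count.

## III. Problem Setting

### A. Schemes with OPP-Sized Tasks

**Definition 1.** A *$(K,L,T)$-scheme* encodes $\mathbf A$ and $\mathbf B$ separately, with independent randomness, into tasks
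$$\widetilde{\mathbf A}_k\in\mathbb F_p^{(r_A/K)\times c_A},\qquad\widetilde{\mathbf B}_k\in\mathbb F_p^{c_A\times(c_B/L)},\qquad k\in[N].$$
Worker $k$ returns $\widetilde{\mathbf A}_k\widetilde{\mathbf B}_k$. We require that

I) the responses alone determine $\mathbf{AB}$, and

II) the distribution of the tasks of any $T$ workers does not depend on $\mathbf A$ or $\mathbf B$.

The scheme is *linear* if each encoder is linear in its input and its uniform random symbols.

Let $N^\star(K,L,T)$ be the least $N$ for which schemes exist whenever $r_A,c_A,c_B$ are multiples of some fixed integer.

### B. Block Schemes

**Definition 2.** In a *block scheme with $m$ slices*, $\mathbf A$ is cut into $K\times m$ equal blocks and $\mathbf B$ into $m\times L$.

- Each $\widetilde{\mathbf A}_k$ is a row of $m$ scalar linear combinations of blocks of $\mathbf A$ and independent uniform masks.
- Each $\widetilde{\mathbf B}_k$ is a column of $m$ such combinations for $\mathbf B$.
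- Each block of $\mathbf{AB}$ is a fixed scalar linear combination of the responses.

The scheme has *MDS masks* if, on either side, the mask parts of any $T$ tasks are jointly uniform.

The constructions of [2]–[7] are block schemes with $m=1$.

### C. Bilinear Complexity

Let $\langle K,\ell,L\rangle$ be the tensor of $K\times\ell$ by $\ell\times L$ matrix multiplication, and $\langle n\rangle$ that of $n$ independent scalar products. The rank $\operatorname{rk}\langle K,\ell,L\rangle$ is the least number of products of a linear form in $\mathbf A$ and a linear form in $\mathbf B$ that span the entries of $\mathbf{AB}$. Such an algorithm also applies to blocks.

Over the algebraic closure, we write $\mathcal T\trianglelefteq\mathcal T'$ if $\mathcal T$ is in the Zariski closure of the tensors obtained from $\mathcal T'$ by linear substitutions. This relation is transitive and respects tensor products. The asymptotic rank $\widetilde{\operatorname{rk}}\,\mathcal T=\lim_n(\operatorname{rk}\mathcal T^{\otimes n})^{1/n}$ is submultiplicative and monotone under $\trianglelefteq$. See [16] for these facts.

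The *dual exponent* $\alpha$ is the supremum of all $a$ with $\operatorname{rk}\langle n,\lceil n^a\rceil,n\rangle=n^{2+o(1)}$.

## IV. The Optimal Number of Workers

**Construction 1.** Let $h\le\ell$. Cut the inner dimension into $\ell$ slices and apply an algorithm of rank $\rho$ for $\langle K,\ell,L\rangle$, which gives pairs $(\mathbf X_j,\mathbf Y_j)$. Split $[\rho]$ into $h$ groups of size at most $\lceil\rho/h\rceil$, and define $\mathbf F_g,\mathbf G_g$ by (2). Choose distinct points $x_1,\dots,x_N$ different from all $f_j$. Worker $k$ receives the row of the $\mathbf F_g(x_k)$ and the column of the $\mathbf G_g(x_k)$, padded with zeros if $h<\ell$.

The encoding (2) is the CSA code of [9], [10]. We verify the next lemma in Appendix A.

**Lemma 1.** *Let $N=\rho+\lceil\rho/h\rceil+2T-1$. Over a field with at least $\rho+N$ elements, Construction 1 is a $(K,L,T)$-scheme. For $h=\ell$, it is a block scheme with MDS masks.*

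The schoolbook algorithm with $h=\ell=1$ recovers the count $2KL+2T-1$. To do better we use a quantitative form of the Brockett–Dobkin theorem, proved in Appendix B. Its zero patterns follow the simultaneous double product construction of [17].

**Lemma 2.** *Let $\ell$ be a sufficiently large power of $4$, and let $\min(K,L)\ge\ell^{1000}$. Over every field,*
$$\operatorname{rk}\langle K,\ell,L\rangle\le(1+4/\ell)KL.$$

**Theorem 1.** *Let $\kappa=\min(K,L)$, $\delta=10^{-3}$ and $\nu=\lceil\log_p(6KL+2T)\rceil$. Suppose that $\kappa$ exceeds an absolute constant and that $4\nu\le\kappa^\delta$. Then there is a linear $(K,L,T)$-scheme over $\mathbb F_p$ with*
$$N\le KL+2T+32\,\nu\,\kappa^{-\delta}KL.$$

**Theorem 2.** *A $(K,L,T)$-scheme has $N\ge KL+2T$ in each of the following cases.*

*a) It is linear and $c_A\ge\min(r_A,c_B)$.*

*b) It is arbitrary, $c_A\ge4T(r_A+c_B+1)$ and $r_Ac_B>2KL$.*

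*In case b), the tasks may have any size, and each response may be any function of the task with $r_Ac_B/(KL)$ symbols.*

The proofs are in Appendices C and D. Together they give the following.

**Corollary 1.** *As $\min(K,L)\to\infty$,*
$$N^\star(K,L,T)=(1+o(1))KL+2T.$$
*This holds uniformly in $T$ over fields with $p\ge6KL+2T$. It holds over every fixed field, including $\mathbb F_2$, if $\log(KL+T)=o(\min(K,L)^\delta)$.*

**Remark.** The main node only forms linear combinations, so its work is linear in the sizes of $\mathbf A$, $\mathbf B$ and $\mathbf{AB}$. After scaling, the responses in Construction 1 are values of one polynomial. If more workers are used and the field has enough points, any $N$ responses suffice, and $2b$ further responses correct $b$ errors.

## V. Few Workers Force Fast Matrix Multiplication

We now reverse Construction 1. The next theorem assumes no polynomial or other algebraic structure, and it allows any number of slices.

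**Theorem 3.** *Consider a block scheme with MDS masks, $T\ge2KL$ and $N=KL+2T-1+E$ workers. If a positive integer $\ell$ satisfies $2\cdot10^4\,\ell^2E\le KL$, then*
$$\widetilde{\operatorname{rk}}\,\langle K,\ell,L\rangle\le50\,KL.$$

The schoolbook algorithm uses $\ell KL$ products. So any such family with $E=o(KL)$ yields algorithms that beat it by an unbounded factor. By comparison, GASP$_{\rm big}$ has $E=KL$.

The proof is in Appendix E. It shows that in a scheme with small $E$, products of interference terms still span a small space. The masks can then be used to stack $\ell$ independent inputs in each task, at the cost of only half of the outputs.

**Corollary 2.** *Fix a characteristic and $0<\beta\le2$. Suppose that for infinitely many $K=L$ there is a block scheme with MDS masks, $T\ge2K^2$ and $N\le K^2+2T+K^{2-\beta}$. Then $\alpha\ge\beta/2$ in that characteristic.*

*Proof.* Since $E\le2K^{2-\beta}$, Theorem 3 applies with $\ell=\lfloor K^{\beta/2}/200\rfloor$. Fix $a<\beta/2$. For large $K$ we have $\ell\ge K^a$, and taking tensor powers gives
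$$\operatorname{rk}\langle n,\lceil n^a\rceil,n\rangle\le n^{2+\log_K50+o(1)}.$$
Let $K\to\infty$. ∎

## VI. Comparison

Let $K=L\to\infty$ with $T=\tau KL$ for fixed $\tau>0$. By Corollary 1, the optimal ratio $N/(KL)$ tends to $1+2\tau$.

For $\tau\ge1$, the best previous ratio was $2+2\tau$. For given $N$ and $T$, the download rate $KL/N$ therefore rises from about $\frac12(1-2T/N)$ to $1-2T/N$. This is the capacity that [9] obtains without any limit on the tasks.

For $\tau<1/8$, every integer degree table has ratio at least $1+\tau^{2/3}>1+2\tau$ by [6, Theorem 3]. Theorem 1 thus beats all of them.

Schemes in the linear model of [7] need $p>\max(K,L)$ when $T\ge2$. Ours reaches the optimal ratio over $\mathbb F_2$.

The gains require large parameters. The example of Section II has about $10^7$ workers, and we have not optimized $\delta$. For small $T$, such as $K=L=T$, the codes of [5], [6] have a smaller second-order term than our bound.

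## VII. Conclusion

With OPP-sized tasks, privacy costs $2T+o(KL)$ workers, and it cannot cost fewer than $2T$. Reaching this limit is tied to fast rectangular matrix multiplication in both directions. The exponent of the $o(KL)$ term remains open, as does the optimal second-order term for small $T$ when several slices are allowed.

## Appendix

### A. Proof of Lemma 1

*Privacy:* On any $T$ workers, the masks of $\mathbf F_g$ are multiplied by an invertible Vandermonde matrix. Those of $\mathbf G_g$ are multiplied by the same matrix with rows scaled by $\pi_g(x_k)\ne0$. All masks are independent, so the unpadded tasks are jointly uniform.

*Decodability:* Worker $k$ returns $\mathbf H(x_k)$, where $\mathbf H=\sum_g\mathbf F_g\mathbf G_g$. The poles of $\mathbf H$ are simple and lie among the $f_j$. For $j\in J_g$, the residue at $f_j$ is $\mathbf X_j\mathbf G_g(f_j)=\mathbf X_j\mathbf Y_j$.

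At infinity, $\mathbf F_g$ has degree at most $T-1$, and $\mathbf G_g$ has degree at most $\lceil\rho/h\rceil+T-1$. Hence $\mathbf H(x)\prod_j(x-f_j)$ is a polynomial of degree at most $N-1$. Interpolation gives all $\mathbf X_j\mathbf Y_j$, and thus $\mathbf{AB}$, by scalar linear combinations. ∎

### B. Proof of Lemma 2

Write $\ell=4^s$, and let $\Sigma=\{0,\dots,63\}$, $n_1=18s$ and $n_2=648s$.

*Two set families:* For large even $n$, there are at least $2^{n/6}$ subsets of $[n]$ of size $n/2$ with $|U\setminus U'|\ge n/8$ for all distinct $U,U'$. To see this, choose them greedily. Each choice excludes only sets within Hamming distance $n/4$, of which there are at most $2^{0.82n}$, and $\binom n{n/2}\ge2^n/(n+1)$.

We have $2^{n_1/6}\ge\ell$ and $2^{n_2/6}=|\Sigma|^{n_1}$. So we can choose such sets $U_i\subset[n_1]$ for $i\in[\ell]$, and $V_\sigma\subset[n_2]$ for $\sigma\in\Sigma^{n_1}$.

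*A batch of products:* Define $\varphi_z$ on $\Sigma^{n_1+n_2}$ as in (1). These functions form a basis, because they are tensor products of bases in each coordinate. If $z,z'$ have disjoint supports, then $\varphi_z\varphi_{z'}=\varphi_{z+z'}$. In general, $\varphi_z\varphi_{z'}$ is either $0$ or a basis function whose index vanishes wherever both $z$ and $z'$ do.

For each $\sigma$, take a matrix $A^\sigma$ with $\ell$ columns, whose rows are indexed by the words $u\in\Sigma^{n_2}$ vanishing outside $V_\sigma$. Take $B^\sigma$ with $\ell$ rows, whose columns are indexed by the words $v$ vanishing on $V_\sigma$. Let $\sigma|U$ be $\sigma$ with its entries outside $U$ set to zero, and put
$$X=\sum_{\sigma,u,i}A^\sigma_{u,i}\,\varphi_{(\sigma|U_i,\;u)},\qquad Y=\sum_{\sigma,i,v}B^\sigma_{i,v}\,\varphi_{(\sigma|U_i^c,\;v)}.$$
Consider a nonzero product of a term $(\sigma,u,i)$ of $X$ and a term $(\sigma',i',v)$ of $Y$.

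- If $i\ne i'$, the first part of its index vanishes on $U_{i'}\setminus U_i$.
- If $\sigma\ne\sigma'$, the second part vanishes on $V_{\sigma'}\setminus V_\sigma$.
- Otherwise the index is $(\sigma,u+v)$, which determines $\sigma$, $u$ and $v$.

Call $(\sigma,z)$ *typical* if $\sigma$ has fewer than $n_1/8$ zeros and $z$ has fewer than $n_2/8$ zeros. The coefficient of $XY$ at a typical $(\sigma,u+v)$ is then $(A^\sigma B^\sigma)_{u,v}$. Coefficients are linear combinations of the values $X(y)Y(y)$. So $|\Sigma|^{n_1+n_2}$ multiplications, one per entry of the batch, give all typical entries.

If $Z$ is the number of zeros of a uniform word in $\Sigma^n$, Markov's inequality for $8^Z$ gives
$$\Pr[Z\ge n/8]\le(71/64)^n\,8^{-n/8}\le2^{-2n/9}.$$
Hence at most a fraction $2\ell^{-2}$ of the entries are atypical.

*Tiling:* A batch consists of $64^{n_1}=\ell^{54}$ square tiles of side $64^{n_2/2}=\ell^{972}$. Cover as much of the $K\times L$ output as possible with such tiles, and group them into batches.

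At most $\ell^{972}(K+L)\le\ell^{-2}KL$ entries are in no tile. At most $\ell^{1998}\le\ell^{-2}KL$ are in an incomplete batch, and at most $2\ell^{-2}KL$ are atypical. Compute each of these directly with $\ell$ multiplications. The total is at most $KL+4KL/\ell$. ∎

### C. Proof of Theorem 1

Let $\ell$ be the largest power of $4$ with $\ell\le\kappa^\delta$, so that $\ell>\kappa^\delta/4\ge\nu$. Put $h=\lfloor\ell/\nu\rfloor\ge\ell/(2\nu)$. Lemma 2 gives an algorithm with $\rho\le(1+4/\ell)KL\le2KL$. The number $N$ of Lemma 1 then satisfies $\rho+N\le6KL+2T\le p^\nu$ and
$$N\le\rho+\frac\rho h+2T\le KL+2T+\frac{8\nu KL}{\ell}\le KL+2T+32\nu\kappa^{-\delta}KL.$$

Fix a basis $\theta_1,\dots,\theta_\nu$ of $\mathbb E=\mathbb F_{p^\nu}$ over $\mathbb F_p$. Cut each $\mathbf X_j$ into $\nu$ horizontal strips $\mathbf X_j^{(u)}$, and replace it by $\sum_u\theta_u\mathbf X_j^{(u)}$. Since $\mathbf Y_j$ has entries in $\mathbb F_p$, the new product still determines $\mathbf X_j\mathbf Y_j$.

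Apply the encoding (2) over $\mathbb E$. Each worker must then multiply matrices over $\mathbb E$ of sizes $\frac{r_A}{K\nu}\times\frac{hc_A}{\ell}$ and $\frac{hc_A}{\ell}\times\frac{c_B}{L}$. Replace each entry of the first by its $\nu\times\nu$ multiplication matrix, and each entry of the second by its coordinate column. The product of the resulting matrices over $\mathbb F_p$ lists the coordinates of the product over $\mathbb E$.

The outer dimensions are now $r_A/K$ and $c_B/L$. The inner dimension is $\nu hc_A/\ell\le c_A$, and we pad it with zeros. The new tasks are $\mathbb F_p$-linear functions of the old ones, so privacy and decodability follow from Appendix A. ∎

### D. Proof of Theorem 2

Put $D=r_Ac_B$ and $n=\max(N-2T,0)$. Choose disjoint sets $P_A,P_B$ of at most $T$ workers each, so that $n$ workers remain. It suffices to show $n\ge KL$.

Fix a possible value of the $\mathbf A$-tasks on $P_A$. By privacy, every $\mathbf A$ has a choice of randomness that produces this value. Fix these choices, and do the same for $\mathbf B$ on $P_B$.

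*a)* By linearity, both values can be zero. Then only $n$ responses are nonzero, with $nD/(KL)$ symbols in total. The product $\mathbf{AB}$ takes all $p^D$ values, so $n\ge KL$.

*b)* The responses of $P_B$ now depend only on $\mathbf A$, and those of $P_A$ only on $\mathbf B$. Put $\Delta=TD/(KL)$. There are sets $\Omega_A,\Omega_B$ of inputs, each of density at least $p^{-\Delta}$, on which these responses are constant. On $\Omega_A\times\Omega_B$, the product takes at most $p^{nD/(KL)}$ values.

Draw $(\mathbf A,\mathbf B)$ uniformly from $\Omega_A\times\Omega_B$, and let $\chi$ be a nontrivial additive character. For $\Lambda\in\mathbb F_p^{c_B\times r_A}$ of rank $k$, the bilinear form $\operatorname{tr}(\Lambda\mathbf{AB})$ has rank $kc_A$. Cauchy–Schwarz and orthogonality of characters give
$$b_\Lambda:=|\mathbb E\,\chi(\operatorname{tr}\Lambda\mathbf{AB})|^2\le p^{2\Delta-kc_A}.$$

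Let $\eta=(r_A+c_B+1)/c_A\le1/(4T)$. Since $b_\Lambda\le1$, we have $b_\Lambda\le b_\Lambda^\eta$. There are at most $p^{k(r_A+c_B)}$ matrices of rank $k$, so
$$\sum_\Lambda b_\Lambda\le1+p^{2\Delta\eta}\sum_{k\ge1}p^{-k}\le p^{2\Delta\eta+1}.$$
By Parseval's identity, the collision probability of $\mathbf{AB}$ is $p^{-D}\sum_\Lambda b_\Lambda$. Thus $\mathbf{AB}$ takes at least $p^{D-2\Delta\eta-1}$ values, and
$$n\ge KL-2T\eta-KL/D>KL-1.\qquad∎$$

### E. Proof of Theorem 3

Let $\mathbb K$ be the algebraic closure of $\mathbb F_p$. For a set $Z$ of workers, $\mathbb K^Z$ acts on $(\mathbb K^m)^Z$ by scaling the component of each worker. A product of subspaces, such as $\mathcal{XC}$ or $\mathcal C^2$, means the span of the products of their elements.

We need two lemmas. The first is Petridis's argument [18], of which a linear version appears in [19]. The second is a vector form of the bound for products of MDS codes [20].

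**Lemma 3.** *Let $\mathcal S$ be a subspace of a finite-dimensional $\mathbb K^Z$-module, let $\mathcal C\subseteq\mathbb K^Z$ be a subspace, and let $\lambda>0$. Let $\mathcal X$ maximize $\lambda\dim\mathcal X-\dim\mathcal{XC}$ among the subspaces of $\mathcal S$. Then*
$$\dim\mathcal{UC}\le\lambda\dim\mathcal U$$
*for every finite sum $\mathcal U$ of images of $\mathcal X$ under $\mathbb K^Z$-linear maps. If $\mathcal S\neq0$ and $\dim\mathcal{SC}\le\lambda\dim\mathcal S$, then $\mathcal X$ can be chosen nonzero.*

We call such an $\mathcal X$ *$(\lambda,\mathcal C)$-tame*.

*Proof.* Add the images one at a time. Let $\mathcal U=\mathcal U'+\phi(\mathcal X)$ and $\mathcal X'=\mathcal X\cap\phi^{-1}(\mathcal U')$. The map $\phi$ induces an isomorphism $\mathcal X/\mathcal X'\to\mathcal U/\mathcal U'$ and a surjection $\mathcal{XC}/\mathcal X'\mathcal C\to\mathcal{UC}/\mathcal U'\mathcal C$. Maximality gives $\dim(\mathcal{XC}/\mathcal X'\mathcal C)\le\lambda\dim(\mathcal X/\mathcal X')$, which completes the induction.

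For the last claim, $\mathcal S$ has a nonnegative value. So either $\mathcal S$ is a maximizer or the maximum is positive. ∎

Call $\mathcal S\subseteq(\mathbb K^m)^Z$ *$t$-MDS* if it projects bijectively onto any $t$ workers.

**Lemma 4.** *Let $\mathcal X$ be a subspace of a $t$-MDS space, with projection $\mathcal X_k$ on worker $k$. Let $0\ne\mathcal C\subseteq\mathbb K^Z$ be a subspace.*

*a) All but at most $t-1$ workers satisfy $\dim\mathcal X_k\ge\dim\mathcal X/t$.*

*b) $t\dim\mathcal{XC}\ge(\dim\mathcal C-t)\dim\mathcal X$.*

*c) If all nonzero words of $\mathcal C$ have weight at least $t$, then $t\dim\mathcal{XC}\ge(\dim\mathcal C+t-1)\dim\mathcal X$.*

*Proof.* Part a) holds because $\mathcal X$ projects injectively onto any $t$ workers. Call the workers satisfying its inequality *good*.

If $\mathcal C$ projects onto $\mathbb K^\Lambda$, then $\mathcal{XC}$ projects onto $\bigoplus_{k\in\Lambda}\mathcal X_k$. There is such a set $\Lambda$ of at least $\dim\mathcal C-t$ good workers, which gives b).

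In case c), $\mathcal C$ restricts injectively to the good workers. Take such a $\Lambda$ of exactly $\dim\mathcal C-1$ good workers, and a nonzero $c\in\mathcal C$ vanishing on it. The kernel of the projection contains $c\mathcal X$. This space has dimension $\dim\mathcal X$, because $c$ has weight at least $t$. ∎

*Proof of Theorem 3.* The claim is trivial for $\ell\le50$, so assume $\ell>50$. Put
$$t'=E,\qquad t=\ell E,\qquad w=\ell^2E\le KL/(2\cdot10^4).$$

**Step 1: The scheme as linear algebra.** Each block and each mask has a vector of encoding coefficients in $V=(\mathbb K^m)^N$. These vectors define linear maps $a:\mathbb K^{K\times m}\to V$ and $b:\mathbb K^{m\times L}\to V$, and mask spaces $\mathcal R,\mathcal S\subseteq V$. For $f,g\in V$, let $f*g\in\mathbb K^N$ have entries $f_k^\top g_k$.

Decodability gives vectors $d_C\in\mathbb K^N$, linear in $C\in\mathbb K^{K\times L}$, such that
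$$d_C\cdot\big((a(A)+r)*(b(B)+s)\big)=\operatorname{tr}(C^\top AB)\tag{3}$$
for all $A$, $B$, $r\in\mathcal R$ and $s\in\mathcal S$. They form a space $\mathcal D$ of dimension $KL$.

The mask spaces project onto any $T$ workers. Since $\mathbb K$ is infinite, we can replace them by generic subspaces of dimension $Tm$, which are $T$-MDS. We record three facts.

(F1) *A nonzero $d\in\mathcal D$ has weight greater than $2T$.* Otherwise $r$ and $s$ could be chosen so that the product in (3) vanishes on its support. In particular, $E\ge1$ by the Singleton bound.

(F2) *The words of $\mathcal D^\perp$ vanishing on $2T-x$ given workers, $x\ge 0$, form a space of dimension $x+E-1$.* Indeed, $\dim\mathcal D^\perp=2T+E-1$, and by (F1) it projects onto any $2T$ workers.

(F3) *Let $\mathcal S'\subseteq\mathcal S$ vanish on $T-x$ workers, and let $\mathcal E\subseteq\mathcal D$ vanish on $KL-w$ other workers. Then $\dim\mathcal S'\mathcal E\le(x+w+E-1)m$.* By (3), $\mathcal S'\mathcal E$ lies in $\mathcal R^\perp$, which is $(N-T)$-MDS, and it vanishes on both sets. The same bound holds for subspaces of $\mathcal R$.

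Partition the workers into $P_A$, $P_B$ and $Z$ with $|P_A|=|P_B|=T$, so that $n:=|Z|=KL+E-1$. By adding masks, we may assume that the image $\mathcal A$ of $a$ vanishes on $P_A$ and the image $\mathcal B$ of $b$ vanishes on $P_B$.

Choose $Q_A\subset P_A$ and $Q_B\subset P_B$ of size $KL-w$. Choose $w$-dimensional subspaces $\mathcal E_A,\mathcal E_B\subset\mathcal D$ that vanish on $Q_A$ and $Q_B$, respectively. By (F1), each of their nonzero words has fewer than $2w$ zeros in $Z$, and hence weight at least $t$ there.

Let $\mathcal S_t\subset\mathcal S$ consist of the vectors vanishing on $T-t$ fixed workers of $P_B$. Let $\mathcal R_{t'}\subset\mathcal R$ consist of those vanishing on $T-t'$ fixed workers of $P_A$.

From now on, all spaces are restricted to $Z$. This preserves the upper bounds from (F2) and (F3), and the dimensions of $\mathcal E_A$ and $\mathcal E_B$. On $Z$, the space $\mathcal S_t$ is $t$-MDS and $\mathcal R_{t'}$ is $t'$-MDS.

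**Step 2: The product $\mathcal E_A\mathcal E_B$ is small.** Since $T\ge2KL$, there are $T-w$ workers in $P_A\cup P_B$ outside $Q_A\cup Q_B$. The vectors of $\mathcal S$ vanishing on them form a $w$-MDS space $\mathcal S^*$ on $Z$.

Put $\mathcal E=\mathcal E_A+\mathcal E_B$. Two applications of (F3) give $\dim\mathcal S^*\mathcal E\le6wm=6\dim\mathcal S^*$. By Lemma 3, there is a nonzero $\mathcal X^*\subseteq\mathcal S^*$ with $\dim\mathcal X^*\mathcal E^2\le36\dim\mathcal X^*$. Lemma 4 b) now gives
$$\dim\mathcal E_A\mathcal E_B\le\dim\mathcal E^2\le37w.\tag{4}$$

**Step 3: Most of the masks are tame.** Let $\mathcal X\subseteq\mathcal S_t$ be $(\lambda,\mathcal E_A)$-tame for $\lambda=(w+t-1+\ell E)/t$. Lemma 4 c), maximality and (F3) give, in this order,
$$\frac{\ell E}{t}\dim\mathcal X\ge\lambda\dim\mathcal X-\dim\mathcal{XE}_A\ge\lambda tm-\dim\mathcal S_t\mathcal E_A\ge(\ell-1)Em.$$
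Hence $\dim\mathcal X\ge(1-1/\ell)tm$.

In the same way, a $(\lambda',\mathcal E_B)$-tame $\mathcal Y\subseteq\mathcal R_{t'}$ with $\lambda'=(w+t'-1+\ell E)/t'$ has $\dim\mathcal Y\ge(1-1/\ell)t'm$.

By Lemma 4 a), there is a set $Z'\subseteq Z$ with $|Z\setminus Z'|\le t+t'\le w$ on which
$$\dim\mathcal X_k,\ \dim\mathcal Y_k\ge(1-1/\ell)m.\tag{5}$$

**Step 4: The interference grows slowly.** Consider the spans
$$\mathcal I=(\mathcal A+\mathcal Y)*\mathcal X,\qquad\mathcal J=\mathcal Y*\mathcal B.$$
By (3), both are restrictions of subspaces of $\mathcal D^\perp$. Before restriction, they vanish on $2T-t-t'$ and $2T-t'$ workers, respectively. So (F2) gives $\dim\mathcal I\le(\ell+2)E$ and $\dim\mathcal J\le2E$.

The space $\mathcal I$ is a sum of images of $\mathcal X$, and $\mathcal J$ is a sum of images of $\mathcal Y$. Since $\lambda\le\ell+2$ and $\lambda'\le2\ell^2$, Lemma 3 gives
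$$\dim\mathcal{IE}_A\le(1+2/\ell)^2w,\qquad\dim\mathcal{JE}_B\le4w.$$

Now apply Lemma 3 with $\mathcal I$ and $\mathcal J$ as the multipliers. There is a nonzero $((1+2/\ell)^2,\mathcal I)$-tame $\mathcal W_A\subseteq\mathcal E_A$, and a nonzero $(4,\mathcal J)$-tame $\mathcal W_B\subseteq\mathcal E_B$. Starting from (4), multiply once by $\mathcal J$ and $\ell$ times by $\mathcal I$. Since $(1+2/\ell)^{2\ell}<55$, we get
$$\dim\mathcal W_A\mathcal W_B\mathcal J\mathcal I^\ell\le37\cdot4\cdot55\,w=8140\,w.$$
The space $\mathcal W_A\mathcal W_B$ contains a word with fewer than $4w$ zeros. Multiplication by this word has a kernel of dimension less than $4w$, so
$$\dim\mathcal I^\ell\mathcal J\le8144\,w.\tag{6}$$

**Step 5: Stacking $\ell$ inputs.** Let $m'=\lceil(1-2/\ell)m\rceil$. By (5), the inner product on $\mathcal Y_k\times\mathcal X_k$ has rank at least $m'$ for every $k\in Z'$.

Choose $m'$ generic vectors in each of $\mathcal X$ and $\mathcal Y$. Let $X_k$ and $Y_k$ be the $m\times m'$ matrices formed by their components at worker $k$. Then $\Theta_k=Y_k^\top X_k$ is invertible for all $k\in Z'$, and $\Pi_k=X_k\Theta_k^{-1}Y_k^\top$ is a projection of rank $m'$.

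As functions of $k$, the entries of $\Theta_k$ lie in $\mathcal I$. A generic linear combination $\iota\in\mathcal I$ of them has no zero in $Z'$.

Take $\ell$ independent input pairs $(A^{(u)},B^{(u)})$, and put $f^{(u)}=a(A^{(u)})$ and $g^{(u)}=b(B^{(u)})$. For $k\in Z'$ and $\varepsilon\ne0$, define
$$\begin{aligned}H_k={}&\Big(\sum_{u=1}^\ell(\varepsilon\iota_k)^uf_k^{(u)\top}X_k\Theta_k^{-u-1}\Big)\Big(\sum_{v=1}^\ell(\varepsilon\iota_k)^{-v}\Theta_k^vY_k^\top g_k^{(v)}\Big)\\&+\sum_{u=1}^\ell f_k^{(u)\top}(I-\Pi_k)g_k^{(u)}.\end{aligned}$$
This is a bilinear form in the inputs, of rank at most $m'+\ell(m-m')\le3m$. The $(u,v)$ term of the first line is
$$(\varepsilon\iota_k)^{u-v}\,f_k^{(u)\top}X_k\Theta_k^{v-u-1}Y_k^\top g^{(v)}_k.$$

- The terms with $u=v$, together with the second line, sum to $\sum_uf_k^{(u)\top}g_k^{(u)}$.
- The terms with $u>v$ are divisible by $\varepsilon$.
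- As functions of $k\in Z'$, the terms with $u<v$ lie in $\iota^{u-v}\mathcal I^{v-u}\mathcal J\subseteq\iota^{-\ell}\mathcal I^\ell\mathcal J$.

Let $\mathcal C$ be the space of all $C$ for which $d_C$ vanishes on $Z\setminus Z'$ and is orthogonal on $Z'$ to $\iota^{-\ell}\mathcal I^\ell\mathcal J$. By (6), its codimension is at most $8145w\le KL/2$. For $C\in\mathcal C$, the terms with $u<v$ cancel, and (3) gives
$$\sum_{k\in Z'}(d_C)_kH_k=\sum_{u=1}^\ell\operatorname{tr}\big(C^\top A^{(u)}B^{(u)}\big)+O(\varepsilon).$$

Let $\mathcal T_{\mathcal C}$ be the tensor $\langle K,\ell m,L\rangle$ with $C$ restricted to $\mathcal C$. We have shown that
$$\mathcal T_{\mathcal C}\trianglelefteq\langle3n\rangle\otimes\langle1,m,1\rangle.\tag{7}$$

**Step 6: A full matrix product.** The subspaces of dimension $\dim\mathcal C$ that satisfy (7) form a nonempty closed subset of a Grassmannian. This subset is invariant under $GL_K\times GL_L$. By Borel's fixed point theorem [21], a connected solvable group acting on a nonempty projective variety has a fixed point. So one of these subspaces is fixed by all pairs of upper triangular matrices.

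Such a subspace is spanned by matrix units whose positions form a Young diagram. A diagram with at least $KL/2$ cells contains the cell $(K',L')=(\lceil K/4\rceil,\lceil L/4\rceil)$, since fewer than $KL/2$ cells lie in earlier rows or earlier columns. Writing $\mathcal T=\langle K',\ell,L'\rangle$, we obtain
$$\mathcal T\otimes\langle1,m,1\rangle\trianglelefteq\langle3n\rangle\otimes\langle1,m,1\rangle.$$

Iterating this relation $x$ times gives $(\widetilde{\operatorname{rk}}\,\mathcal T)^x\le(3n)^xm$ for every $x$. Hence $\widetilde{\operatorname{rk}}\,\mathcal T\le3n$. Finally, $\langle K,\ell,L\rangle\trianglelefteq\langle4,1,4\rangle\otimes\mathcal T$, so
$$\widetilde{\operatorname{rk}}\,\langle K,\ell,L\rangle\le48n\le50\,KL.\qquad∎$$
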